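\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{maintheorem}[theorem]{Main Theorem}

\theoremstyle{definition}
\newtheorem{notrems}[theorem]{Notation and Remarks}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Orb}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\uu}{{\boldsymbol u}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[On the audibility of orbifold singularities]{On the audibility of orbifold singularities and of constant curvature}
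\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Orb$ be a closed Riemannian orbifold of dimension two or three with nonempty singular set. We prove that if $\Orb$ has constant curvature, then it is not isospectral to any closed Riemannian manifold. We also prove that $\Orb$ is not isospectral to a spherical space form, whatever its metric is. In dimension three, constant positive curvature turns out to be a spectral invariant among all closed orbifolds. The first result comes from the contributions of rotations to the heat trace. The other two cannot be read off from the heat coefficients, since we show that a singular point allows these to be prescribed almost arbitrarily. This also determines, in every dimension, which orbifolds can share all heat coefficients with a manifold.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\noindent
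This paper is about the question whether a Riemannian orbifold with singular points can be isospectral to a Riemannian manifold. All our manifolds and orbifolds are closed and connected, except for charts and covering spaces. We call an orbifold \emph{singular} if its singular set is nonempty. For an $n$-dimensional Riemannian orbifold $(\Orb,g)$, the heat trace of the Laplacian $\Delta_g=-\operatorname{div}_g\circ\operatorname{grad}_g$ on functions has an expansion
\begin{equation}
\label{eq:expansion}
Z(t)=\Tr e^{-t\Delta_g}\sim(4\pi t)^{-n/2}\sum_{j\in\frac12\N_0}a_jt^j\qquad\text{for }t\searrow0.
\end{equation}
This is due to Donnelly~\cite{Do} for global quotients, and to Dryden, Gordon, Greenwald and Webb~\cite{DGGW} in general. We call the $a_j$ the \emph{heat coefficients} of $(\Orb,g)$.

For manifolds, Berger~\cite{Be} showed in 1968 that $a_0,a_1,a_2$ decide whether a metric in dimension two or three has constant curvature. Tanno~\cite{Ta} extended this to dimensions four and five. For orbifolds, the singular strata contribute to the same coefficients as the curvature does, and one effect may hide the other. For this reason Berger's argument does not carry over, and the question above has remained open; see, e.g., \cite{BW}, \cite{GGK}.

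The known partial answers are of three kinds. First, there are topological obstructions. The coefficients $a_j$ with $j\notin\N_0$ all vanish precisely if $\Orb$ is locally orientable (\cite{DGGW}, \cite{RS}). Moreover, $a_1$ distinguishes singular orientable orbisurfaces of nonnegative Euler characteristic from smooth oriented surfaces (\cite{DGGW}, Theorem~5.15; compare also~\cite{Sul}). Second, there are results which restrict the geometry of \emph{both} spaces. Gordon and Rossetti~\cite{GR} and Sutton~\cite{Su} assume common or isospectral coverings. Dryden and Strohmaier~\cite{DS} and U\c car~\cite{Uc} compare orbisurfaces of constant curvature with each other. Linowitz and Meyer~\cite{LM} treat certain pairs of locally symmetric spaces, assuming Schanuel's conjecture. Third, Gittins et al.~\cite{GGK} show that singularities in dimension at most three are detected if the spectrum on $1$-forms is given as well. None of these results decides whether a singular hyperbolic orbifold of dimension two or three can be isospectral to a manifold, or whether the round $S^2$ or $S^3$ can be isospectral to a singular orbifold.

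We settle these problems. Our {\bf Main Theorem~\ref{mainthm}} says the following for $n\in\{2,3\}$:
\begin{itemize}
\item[(i)] A singular $n$-orbifold of constant curvature is not isospectral to any Riemannian manifold.
\item[(ii)] Every spherical space form of dimension~$n$ is determined by its spectrum, up to isometry, among all Riemannian orbifolds.
\item[(iii)] An orbifold which is isospectral to a $3$-orbifold of constant curvature $\kappa>0$ has constant curvature~$\kappa$.
\end{itemize}
In each statement, the metric and the topology of the second space are arbitrary.

We also settle the question of how far heat coefficients can go in detecting singularities. By {\bf Theorem~\ref{thm:prescribe}}, \emph{every} real sequence with $a_0>0$ is the sequence of heat coefficients of some metric on any given singular, locally orientable $3$-orbifold. The same holds in dimension two, except that $a_1$ is fixed by the topology. In all dimensions, the obstructions given by local orientability and, for $n=2$, by~$a_1$ are the only ones valid for all metrics (Corollary~\ref{cor:classification}). In particular, (ii) and~(iii) become false if the spectrum is replaced by the full sequence of heat coefficients. We do not answer the general question, with arbitrary metrics on both spaces.

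Our starting point is Schueth's paper~\cite{Sc}. Following Donnelly, she finds the contribution of a cone point~$p$ by integrating the heat kernel $H(t,q,\Phi(q))$ along a rotation~$\Phi$, with $\dist(q,\Phi(q))$ as the variable of integration. Her result shows that $\Delta_gK(p)$ enters \emph{linearly} into the coefficient at~$t^2$. We use this idea twice. In constant curvature, the rotation integrals turn out to violate the inequality on which Berger's theorem rests; this gives~(i). In variable curvature, a similar linear term is present in every sufficiently high order, and a construction in the style of Borel's lemma gives Theorem~\ref{thm:prescribe}. For (ii) and~(iii) we remove the singular contributions by passing to a manifold cover, which exists by a theorem of Amann, Lange and Radeschi~\cite{ALR}. On that cover we use the theory of periodic geodesic flows of Duistermaat and Guillemin~\cite{DG} and Colin de Verdi\`ere~\cite{CdV}. Zelditch~\cite{Ze} has applied that theory to related inverse problems for manifolds.

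Section~\ref{sec:prelims} collects the facts on heat coefficients which we need. Section~\ref{sec:constant} treats singular orbifolds of constant curvature, and Section~\ref{sec:prescribe} contains the proof of Theorem~\ref{thm:prescribe}. In Section~\ref{sec:spherical} we study orbifolds with spherical spectrum and complete the proof of the Main Theorem. We end with a conjecture.

\section{Preliminaries}
\label{sec:prelims}

\noindent
Orbifolds are effective and of dimension $n\ge2$. An orbifold is \emph{locally orientable} if all its isotropy groups preserve orientation. Recall that the spectrum determines the dimension.

\begin{notrems}\
\label{notrems:heat}

(i) Near the diagonal, the heat kernel of a Riemannian manifold satisfies
$$H(t,p,q)\sim(4\pi t)^{-n/2}e^{-\dist^2(p,q)/4t}\sum_{\ell=0}^\infty\uu_\ell(p,q)t^\ell.
$$
We write $\uu_\ell(p):=\uu_\ell(p,p)$. In local coordinates, $\uu_\ell(p)$ is a sum of monomials in the derivatives of the metric. Each of these has total order~$2\ell$ and a coefficient depending smoothly on the metric. By~\cite{Be},
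$$\uu_0=1,\qquad\uu_1=\frac16\scal,\qquad
\uu_2=\frac1{360}\bigl(5\scal^2-2\|\ric\|^2+2\|R\|^2-12\Delta_g\scal\bigr).
$$

(ii) Let $f$ be a smooth function supported in the image of an orbifold chart $(\tilde U,G)$, and let $H$ be the Dirichlet heat kernel of~$\tilde U$. The construction of the orbifold heat kernel in~\cite{DGGW} yields the image formula
\begin{equation}
\label{eq:images}
\Tr(fe^{-t\Delta_g})=\frac1{|G|}\sum_{\gamma\in G}\int_{\tilde U}f(q)H(t,q,\gamma q)\,dq+O(t^\infty).
\end{equation}
By Laplace's method this has an expansion of the form~(\ref{eq:expansion}), whose coefficients we denote by $a_j(f,g)$. The summand $\gamma=\Id$ contributes $\int_\Orb f\uu_j$ to $a_j(f,g)$. The expansion may be differentiated in~$t$, and it is uniform in compact smooth families of $f$ and~$g$. We write $a_j(g)$ for the coefficients in~(\ref{eq:expansion}).

(iii) By \cite{Do} and \cite{DGGW}, Theorem~4.8, a singular stratum~$N$ of dimension~$d$ with isotropy group~$G$ contributes
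$$(4\pi t)^{-d/2}\,\frac1{|G|}\sum_\gamma\sum_{\ell=0}^\infty t^\ell\int_Nb_\ell(\gamma,x)\,dx
$$
to~(\ref{eq:expansion}). Here $\gamma$ runs through those elements of~$G$ whose fixed point set has dimension exactly~$d$. The $b_\ell(\gamma,x)$ arise from integrating $H(t,q,\gamma q)$ over a small normal disc at~$x$. They are universal polynomials in the curvature tensor and its covariant derivatives at~$x$. In particular, each $a_j(g)$ is continuous in~$g$ for the $C^\infty$ topology.

(iv) If $\Orb$ is locally orientable, then $a_j=0$ for all $j\notin\N_0$. Otherwise $a_j\ne0$ for some such~$j$ (\cite{DGGW}, Theorem~5.1, and \cite{RS}).

(v) Let $n=2$ and let $\Orb$ be locally orientable, with Gauss curvature~$K$ and with cone points~$p_i$ of orders~$k_i$. By \cite{DGGW},~5.6 (see also~\cite{Sc}),
\begin{equation}
\label{eq:surface}
\begin{split}
a_1&=\frac13\int_\Orb K+\frac\pi3\sum_i\Bigl(k_i-\frac1{k_i}\Bigr),\\
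a_2&=\frac1{15}\int_\Orb K^2+4\pi\sum_i\Bigl[\frac1{360}\Bigl(k_i^3-\frac1{k_i}\Bigr)+\frac1{36}\Bigl(k_i-\frac1{k_i}\Bigr)\Bigr]K(p_i).
\end{split}
\end{equation}
Let $|\Orb|$ be the underlying surface. The Gauss--Bonnet theorem gives
\begin{equation}
\label{eq:c}
a_1=\frac\pi3\,c(\Orb),\qquad\text{where }\ c(\Orb):=2\chi(|\Orb|)+\sum_i\Bigl(k_i+\frac1{k_i}-2\Bigr).
\end{equation}
\end{notrems}

The next lemma is Berger's argument from~\cite{Be}. We consider the spectral invariant
$$D:=a_0a_2-\frac35a_1^2\ \text{ if }n=2,\qquad D:=a_0a_2-\frac12a_1^2\ \text{ if }n=3.
$$

\begin{lemma}
\label{lem:berger}
Every Riemannian manifold of dimension two or three satisfies $D\ge0$, with equality if and only if its curvature is constant.
\end{lemma}

\begin{proof}
For $n=2$ we have $a_1=\frac13\int K$ and $a_2=\frac1{15}\int K^2$. For $n=3$ we have $\|R\|^2=4\|\ric\|^2-\scal^2$, and hence
$$a_1=\frac16\int\scal,\qquad a_2=\frac1{72}\int\scal^2+\frac1{60}\int\Bigl\|\ric-\frac{\scal}3g\Bigr\|^2.
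$$
In both cases the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Singular orbifolds of constant curvature}
\label{sec:constant}

\noindent
In dimension three and constant curvature, the change of variables used in~\cite{Sc} can be carried out exactly. The resulting formula is familiar from the elliptic terms of the Selberg trace formula.

\begin{lemma}
\label{lem:rotation}
Let $\Phi$ be a rotation by an angle $\varphi\in(0,2\pi)$ about a geodesic in a three-dimensional space of constant curvature~$\kappa$, and put $C:=2\sin\frac\varphi2$. Then $b_\ell(\Phi,x)=C^{-2}\kappa^\ell/\ell!$ for all $\ell\in\N_0$.
\end{lemma}

\begin{proof}
Let $\sn$ be the solution of $\sn''=-\kappa\sn$ with $\sn(0)=0$, $\sn'(0)=1$. For points at small distance~$s$, the heat kernel equals
$$(4\pi t)^{-3/2}e^{\kappa t}\frac s{\sn(s)}e^{-s^2/4t}+O(t^\infty).
$$
In cylindrical coordinates $(x,r,\vartheta)$ about the axis, the volume element is $\sn(r)\sn'(r)\,dr\,d\vartheta\,dx$. The distance $s=\dist(q,\Phi(q))$ satisfies $2\sn(s/2)=C\sn(r)$. Squaring and differentiating this equation gives
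$$\sn(r)\sn'(r)\,dr=C^{-2}\sn(s)\,ds.
$$
Up to $O(t^\infty)$, the integral of $H(t,q,\Phi(q))$ over a small normal disc is therefore
$$(4\pi t)^{-3/2}e^{\kappa t}\,\frac{2\pi}{C^2}\int_0^\infty se^{-s^2/4t}\,ds=(4\pi t)^{-1/2}\,\frac{e^{\kappa t}}{C^2}.\qedhere
$$
\end{proof}

\begin{corollary}
\label{cor:three}
Let $\Orb$ be a locally orientable $3$-orbifold of constant curvature~$\kappa$ and volume~$V$. Then
$$Z(t)\sim(4\pi t)^{-3/2}e^{\kappa t}(V+Lt)\qquad\text{with }\ L:=\frac\pi3\sum_e\operatorname{length}(e)\Bigl(k_e-\frac1{k_e}\Bigr).
$$
Here $e$ runs through the one-dimensional singular strata, and $k_e$ is the order of the isotropy group of~$e$. If $\Orb$ is singular, then $L>0$.
\end{corollary}

\begin{proof}
Every nontrivial element of an isotropy group is a rotation about an axis. So a singular~$\Orb$ has one-dimensional strata, and the strata of dimension zero do not contribute in~\ref{notrems:heat}(iii). The regular part contributes $(4\pi t)^{-3/2}e^{\kappa t}V$. Now use Lemma~\ref{lem:rotation} and $\sum_{i=1}^{k-1}(2\sin\frac{i\pi}k)^{-2}=\frac1{12}(k^2-1)$.
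\end{proof}

\begin{theorem}
\label{thm:constant}
Let $\Orb$ be a singular orbifold of dimension $n\in\{2,3\}$ and of constant curvature~$\kappa$. Then no Riemannian manifold has the same heat coefficients as~$\Orb$.
\end{theorem}

\begin{proof}
By~\ref{notrems:heat}(iv) we may assume that $\Orb$ is locally orientable. Let $V$ be its volume.

If $n=3$, then Corollary~\ref{cor:three} gives $a_0=V$, $a_1=\kappa V+L$ and $a_2=\frac12\kappa^2V+\kappa L$. Thus
\begin{equation}
\label{eq:D3}
D=-\frac12L^2<0,
\end{equation}
which is impossible for a manifold by Lemma~\ref{lem:berger}.

If $n=2$, put $S:=\sum_i(k_i-1/k_i)>0$. From~(\ref{eq:surface}) we get
\begin{align*}
D&=\frac{\kappa^2V^2}{15}+\pi\kappa V\sum_i\Bigl(k_i-\frac1{k_i}\Bigr)\frac{k_i^2+11}{90}-\frac{(\kappa V+\pi S)^2}{15}\\
&=\frac{\pi\kappa V}{90}\sum_i\frac{(k_i^2-1)^2}{k_i}-\frac{\pi^2S^2}{15}\,.
\end{align*}
For $\kappa\le0$ this is negative, and Lemma~\ref{lem:berger} applies again.

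For $\kappa>0$ we argue as in~\cite{DGGW}. Here $\Orb$ is a projective plane with one cone point of order $k\ge2$, or a sphere with cone points of orders $(k,k)$, $(2,2,k)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. The corresponding values of $c(\Orb)$ are
$$k+\frac1k\,,\qquad2k+\frac2k\,,\qquad3+k+\frac1k\,,\qquad\frac{43}6\,,\qquad\frac{97}{12}\,,\qquad\frac{271}{30}\,.
$$
None of them is an even integer. By~(\ref{eq:c}), no smooth surface has the same coefficient~$a_1$.
\end{proof}

\begin{remark}
The condition $D<0$ is open. So for $n=3$, and for $n=2$ and $\kappa\le0$, the conclusion also holds for all metrics on~$\Orb$ which are close to one of constant curvature. On the other hand, the argument is confined to low dimensions. For example, the quotient of a flat four-torus by $\pm\Id$ has $a_1=0$ and $a_2>0$, which violates no inequality of Berger's type.
\end{remark}

\section{Prescribing the heat coefficients of a singular orbifold}
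\label{sec:prescribe}

\noindent
In this section, $\Orb$ is a singular, locally orientable orbifold of arbitrary dimension $n\ge2$.

\begin{notation}
\label{not:chart}
Choose a point in a singular stratum of maximal dimension~$d$, and let $G$ be its isotropy group. By maximality, every $\gamma\in G\setminus\{\Id\}$ has a fixed point set of dimension exactly~$d$. Since $\gamma$ preserves orientation, $n-d=2m$ for some $m\in\N$. So there is a chart
$$\tilde U=\{(x,y)\in\R^d\times\R^{2m}\mid|x|<\delta,\ |y|<\delta\}
$$
on which $G$ acts by $\gamma(x,y)=(x,\gamma y)$. This action is orthogonal, and $\gamma y\ne y$ for $\gamma\ne\Id$ and $y\ne0$. We call a metric on~$\Orb$ \emph{admissible} if on~$\tilde U$ it has the form $e^{2w}(dx^2+dy^2)$ with $w(x,0)=0$ for all~$x$.

Fix a smooth function $\psi\ge0$ with compact support in $\{|x|<\delta\}$ and $\int\psi=1$; for $d=0$ let $\psi:=1$. Fix a smooth function~$\zeta$ on $[0,\infty)$ which equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. For an integer $j>n/2$ we write $\ell:=j-m$, so that $\ell\ge1$. For small $\varepsilon>0$ let
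$$\phi_{j,\varepsilon}(x,y):=\psi(x)\,|y|^{2\ell}\,\zeta(|y|/\varepsilon).
$$
This is $G$-invariant and extends by zero to a smooth function on~$\Orb$. Its derivatives of order~$r$ are $O(\varepsilon^{2\ell-r})$, and its support has volume $O(\varepsilon^{2m})$. Finally, put
\begin{align*}
\mu_r&:=\frac1{|G|}\sum_{\gamma\ne\Id}\int_{\R^{2m}}|z|^{2r}e^{-|z-\gamma z|^2/4}\,dz>0\qquad(r\in\N_0),\\
\theta_j&:=(n-2j)\mu_\ell-2(n-2)\ell(j-1)\mu_{\ell-1}\,.
\end{align*}
Since $j>n/2$, we have $\theta_j<0$.
\end{notation}

The following variation formula is standard for manifolds; compare~\cite{BO}.

\begin{lemma}
\label{lem:variation}
Let $\phi\in C^\infty(\Orb)$ and $g_A:=e^{2A\phi}g$ for $A\in\R$. Then, with $a_{-1}:=0$,
$$a_i(g_A)-a_i(g)=\int_0^A\Bigl[(n-2i)\,a_i(\phi,g_s)+\frac{n-2}2\,a_{i-1}(\Delta_{g_s}\phi,g_s)\Bigr]ds.
$$
\end{lemma}

\begin{proof}
Write $\Delta:=\Delta_{g_s}$. Its derivative in~$s$ is $\dot\Delta=-2\phi\Delta-(n-2)\langle d\phi,d\,\cdot\,\rangle$. For a real eigenfunction~$u$ with eigenvalue~$\lambda$, integration by parts gives
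$$\int u\,\dot\Delta u=-2\lambda\int\phi u^2-\frac{n-2}2\int(\Delta\phi)u^2.
$$
By Duhamel's formula,
$$\frac d{ds}\Tr e^{-t\Delta}=-t\Tr(\dot\Delta e^{-t\Delta})
=-2t\frac d{dt}\Tr(\phi e^{-t\Delta})+\frac{n-2}2\,t\Tr\bigl((\Delta\phi)e^{-t\Delta}\bigr).
$$
Integrate over~$s$ and compare coefficients, using~\ref{notrems:heat}(ii).
\end{proof}

\begin{lemma}
\label{lem:step}
Let $\mathcal K$ be a $C^\infty$-compact set of admissible metrics, let $j>n/2$, and let $R>0$. Then for $\varepsilon\searrow0$,
$$a_i(e^{2A\phi_{j,\varepsilon}}g)-a_i(g)=\begin{cases}O(\varepsilon^{2\ell}),&i<j,\\ \theta_jA+O(\varepsilon^{2\ell}),&i=j,\end{cases}
$$
uniformly in $g\in\mathcal K$ and $|A|\le R$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:variation} to $\phi:=\phi_{j,\varepsilon}$ and $i\le j$, and we split the integrand according to~(\ref{eq:images}). On~$\tilde U$ we have $g_s=e^{2w_s}(dx^2+dy^2)$, where $w_s=w+s\phi$ vanishes for $y=0$.

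First consider $\gamma=\Id$. On the support of~$\phi$, the derivatives of~$w_s$ of order~$r$ are $O(1+\varepsilon^{2\ell-r})$, uniformly in $g\in\mathcal K$ and $|s|\le R$. A product of such derivatives of total order~$2i$ is $O(1+\varepsilon^{2\ell-2i})$. By~\ref{notrems:heat}(i), the same bound holds for~$\uu_i$. Moreover, $\Delta_{g_s}\phi=O(\varepsilon^{2\ell-2})$. Using $\ell+m=j$, we obtain
\begin{align*}
\int\phi\,\uu_i&=O\bigl(\varepsilon^{2j}(1+\varepsilon^{2\ell-2i})\bigr),\\
\int(\Delta_{g_s}\phi)\,\uu_{i-1}&=O\bigl(\varepsilon^{2j-2}(1+\varepsilon^{2\ell-2i+2})\bigr).
\end{align*}
Since $i\le j$ and $\ell\le j-1$, both expressions are $O(\varepsilon^{2\ell})$.

Now consider $\gamma\ne\Id$, with $g$, $s$ and~$\varepsilon$ fixed. Let $f$ have compact support in~$\tilde U$ and satisfy $f=\psi(x)|y|^{2r}+O(|y|^{2r+1})$. For $q=(x,y)$ we have $\dist^2(q,\gamma q)=|y-\gamma y|^2(1+O(|y|))$. Both $\uu_0(q,\gamma q)$ and the volume density are $1+O(|y|)$. The substitution $y=\sqrt t\,z$ therefore gives
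$$\frac1{|G|}\sum_{\gamma\ne\Id}\int_{\tilde U}f(q)H(t,q,\gamma q)\,dq=(4\pi t)^{-n/2}\,t^{r+m}\bigl(\mu_r+o(1)\bigr)\qquad\text{for }t\searrow0.
$$
So these summands contribute $0$ to $a_i(f,g_s)$ for $i<r+m$, and they contribute exactly $\mu_r$ for $i=r+m$. We apply this to $\phi$ and to
$$\Delta_{g_s}\phi=-4\ell(j-1)\,\psi(x)|y|^{2\ell-2}+O(|y|^{2\ell-1}).
$$
The resulting contribution to the integrand in Lemma~\ref{lem:variation} is $0$ for $i<j$ and $\theta_j$ for $i=j$. It does not depend on $g$, $s$ or~$\varepsilon$.
\end{proof}

\begin{remark}
Let $n=2$ and $j=3$, and let the cone point~$p$ have order~$k$. Then $\theta_3=-\frac{512\pi}k\sum_\gamma C^{-6}$, where $C$ is as in Lemma~\ref{lem:rotation}. The metric $e^{2A|y|^4}dy^2$ has $K(p)=0$ and $\Delta_gK(p)=64A$. So $\theta_3$ agrees with the term $-2C^{-6}\Delta_gK(p)$ in the formula for $b_2(\Phi)$ found in~\cite{Sc}.
\end{remark}

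Let $I:=\{0\}$ if $n=2$, and $I:=\{0,1,\dots,\lfloor n/2\rfloor\}$ if $n\ge3$.

\begin{proposition}
\label{prop:fixed}
Let $(\alpha_i)_{i\in\N_0}$ be a real sequence and $\eta>0$. Suppose that $g_\sigma$, $\sigma\in Q:=[-\eta,\eta]^I$, is a $C^\infty$-continuous family of admissible metrics with $a_i(g_\sigma)=\alpha_i+\sigma_i$ for $i\in I$. Then there is a metric~$g$ on~$\Orb$ with $a_i(g)=\alpha_i$ for all $i\in I$ and all $i>n/2$.
\end{proposition}

\begin{proof}
We choose $R_j>0$ and $\phi_j:=\phi_{j,\varepsilon_j}$ by induction on $j>n/2$. Once this has been done for all smaller indices, the metrics
$$g^{<j}(\sigma,A):=\exp\Bigl(2\sum_{n/2<r<j}A_r\phi_r\Bigr)g_\sigma\qquad\text{with }\sigma\in Q,\ |A_r|\le R_r
$$
form a compact set~$\mathcal K_j$ of admissible metrics. Put
$$R_j:=\bigl(|\alpha_j|+\max_{\mathcal K_j}|a_j|+\eta\bigr)/|\theta_j|.
$$
Then choose $\varepsilon_j$ so small that the error terms in Lemma~\ref{lem:step}, for $\mathcal K_j$ and $R_j$, are at most $2^{-j}\eta$ in absolute value. We also require that the $C^{2\ell-1}$-norm of $R_j\phi_j$ on~$\tilde U$ be at most $2^{-j}$.

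Let $P:=Q\times\prod_{j>n/2}[-R_j,R_j]$, with the product topology. The series $\sum_jA_j\phi_j$ converges in every $C^r$-norm, uniformly on~$P$. Hence
$$g(\sigma,A):=\exp\Bigl(2\sum_jA_j\phi_j\Bigr)g_\sigma
$$
is a smooth metric, and its heat coefficients $a_i=a_i(g(\sigma,A))$ are continuous functions on~$P$. Adding the terms of the series one by one, we get
\begin{align*}
a_i&=\alpha_i+\sigma_i+E_i&&\text{for }i\in I,\\
a_i&=a_i(g^{<i}(\sigma,A))+\theta_iA_i+E_i&&\text{for }i>n/2,
\end{align*}
where $|E_i|\le\sum_{j\ge1}2^{-j}\eta=\eta$. Define $(\sigma',A')$ by
\begin{align*}
\sigma_i'&:=\sigma_i-(a_i-\alpha_i)=-E_i\,,\\
A_i'&:=A_i-(a_i-\alpha_i)/\theta_i=\bigl(\alpha_i-a_i(g^{<i}(\sigma,A))-E_i\bigr)/\theta_i\,.
\end{align*}
Then $|\sigma_i'|\le\eta$ and $|A_i'|\le R_i$. So $(\sigma,A)\mapsto(\sigma',A')$ is a continuous map of the compact convex set~$P$ into itself. By the Schauder--Tychonoff theorem it has a fixed point, and there $a_i=\alpha_i$ for all $i$ in question.
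\end{proof}

\begin{theorem}
\label{thm:prescribe}
Let $\Orb$ be a singular, locally orientable orbifold of dimension~$n$.
\begin{itemize}
\item[(i)] If $n=2$, then a real sequence $(\alpha_j)_{j\in\N_0}$ is the sequence of heat coefficients of some metric on~$\Orb$ if and only if $\alpha_0>0$ and $\alpha_1=\frac\pi3c(\Orb)$.
\item[(ii)] If $n=3$, then this is the case if and only if $\alpha_0>0$.
\item[(iii)] If $n\ge3$ and $M$ is any $n$-dimensional manifold, then there are metrics on $\Orb$ and on~$M$ with the same heat coefficients.
\end{itemize}
\end{theorem}

\begin{proof}
The conditions in (i) and~(ii) are clearly necessary. In each case it remains to construct a family as in Proposition~\ref{prop:fixed}.

By a \emph{collar} we mean a Riemannian product $Y\times[0,L]$, where $Y$ is a closed locally homogeneous manifold of dimension $n-1$. We require it to lie in the regular part and to be disjoint from the image of~$\tilde U$. Any closed hypersurface~$Y$ of~$\R^n$ gives rise to a collar for a suitable metric. Increasing~$L$ so as to add the volume $s\ge0$ yields a continuous family of metrics. It adds $s\,\uu_j(Y)$ to~$a_j$, where $\uu_j(Y)$ is the constant value of $\uu_j$ on~$Y$. We always start with a metric which is euclidean on~$\tilde U$. If we rescale it, then we rescale the chart accordingly.

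(i) Start with a metric containing a collar over a circle. Rescale it so that its area is less than~$\alpha_0$, and then lengthen the collar. The coefficient~$a_1$ is taken care of by~(\ref{eq:c}).

(ii) Start with a metric~$g$ containing two disjoint collars, over a sphere of curvature~$1$ and over a surface of genus two and curvature~$-1$. For $\lambda^2g$, the pair $(a_0,a_1)$ equals $(\lambda^3a_0(g),\lambda a_1(g))$. Lengthening the collars adds
$$s\,\bigl(1,\tfrac13\lambda^{-2}\bigr)+s'\,\bigl(1,-\tfrac13\lambda^{-2}\bigr)
$$
to this pair. For small~$\lambda$ we have $\alpha_0-\lambda^3a_0(g)>3\lambda^2|\alpha_1-\lambda a_1(g)|$. Then every pair near $(\alpha_0,\alpha_1)$ is attained, with $s,s'>0$ depending continuously on it.

(iii) Choose distinct radii $r_i$, $i\in I$, and let $Y_i:=S^2(r_i)\times T^{n-3}$ with a flat torus $T^{n-3}$. This manifold embeds in~$\R^n$ as the boundary of a tubular neighborhood of $T^{n-3}$. Give both $\Orb$ and~$M$ metrics which contain disjoint collars over all the~$Y_i$. We have $\uu_j(Y_i)=r_i^{-2j}\uu_j(S^2)$. By~\cite{Mu}, the heat trace of the unit sphere~$S^2$ has the expansion
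$$\frac{e^{t/4}}t\sum_{k=0}^\infty(-1)^kB_{2k}\bigl(\tfrac12\bigr)\frac{t^k}{k!}\,,
$$
where $B_{2k}$ is the Bernoulli polynomial. Since $(-1)^kB_{2k}(\frac12)>0$, all $\uu_j(S^2)$ are positive. So $(\uu_j(Y_i))_{i,j\in I}$ is a Vandermonde matrix up to nonzero factors, and it is invertible.

Add volumes $s_i$ to the collars of~$\Orb$ and $s_i'$ to those of~$M$. Equality of the coefficients $a_j$, $j\in I$, is then a solvable linear system for the differences $s_i-s_i'$. Choose a solution with all $s_i,s_i'>0$, and let $(\alpha_j)$ be the heat coefficients of the resulting metric on~$M$. Varying the $s_i$ slightly gives the required family on~$\Orb$.
\end{proof}

Together with~\ref{notrems:heat}(iv) and~(\ref{eq:c}), this implies:

\begin{corollary}
\label{cor:classification}
A singular $n$-orbifold $\Orb$ carries a metric with the same heat coefficients as some Riemannian manifold if and only if $\Orb$ is locally orientable and either $n\ge3$, or $n=2$ and $c(\Orb)$ is an even integer not exceeding~$4$.
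\end{corollary}

\begin{remark}
\label{rem:twins}
A torus with eight cone points of order two has $c(\Orb)=4$. So it carries a metric with all heat coefficients of the round~$S^2$. Likewise, every singular, locally orientable $3$-orbifold carries a metric with all heat coefficients of the round~$S^3$. By Theorem~\ref{thm:constant}, none of these metrics has constant curvature. Thus Berger's theorem, as a statement about heat coefficients, fails for orbifolds.
\end{remark}

\section{Orbifolds with spherical spectrum}
\label{sec:spherical}

\noindent
In view of Remark~\ref{rem:twins}, we now have to use more than the heat coefficients. We denote by $\mathcal G^\tau$ the geodesic flow on the unit cotangent bundle. Part~(i) of the next lemma is well known for manifolds; see~\cite{DG}.

\begin{lemma}
\label{lem:periodic}
Let $\Orb$ be a Riemannian orbifold and $\rho,T>0$. Suppose that all eigenvalues of $(\Delta_g+\rho^2)^{1/2}$ lie in $\frac{2\pi}T\Z$.
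\begin{itemize}
\item[(i)] All geodesics of $\Orb$ are periodic with period~$T$.
\item[(ii)] Suppose that the universal orbifold cover~$N$ of~$\Orb$ is a manifold. Then $N$ is compact, $\mathcal G^{2T}=\Id$ on $S^*N$, and $\exp\bigl(2Ti(\Delta_N+\rho^2)^{1/2}\bigr)-\Id$ is a smoothing operator.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\xi$ be a unit covector at a regular point. Choose $f\in L^2(\Orb)$ whose wave front set is the ray through~$\xi$. The function $u(\tau):=\cos(\tau(\Delta_g+\rho^2)^{1/2})f$ is $T$-periodic. In every chart it solves $(\partial_\tau^2+\Delta_g+\rho^2)u=0$. So its wave front set is a union of null bicharacteristics (\cite{Ho}, Theorem~26.1.1). Over $\tau=0$, and hence over $\tau=T$, the wave front set consists of the two characteristic rays with spatial component~$\xi$. Thus $\mathcal G^T\xi=\xi$. By continuity this holds for all~$\xi$.

(ii) Write $\Orb=N/F$, where $F$ acts effectively and properly discontinuously by isometries. The unit covectors fixed by some nontrivial element of~$F$ form a locally finite union of submanifolds of codimension at least two. So their complement $\Omega\subset S^*N$ is open, dense and connected. By~(i), for each $\xi\in\Omega$ there is exactly one $h\in F$ with $\mathcal G^T\xi=h\xi$. This $h$ is locally constant, and therefore $\mathcal G^T=h$ on all of $S^*N$. Replacing $\xi$ by $-\xi$ shows that $\mathcal G^{-T}=h$ as well. Hence $\mathcal G^{2T}=\Id$. In particular, every geodesic of~$N$ has a conjugate point at time~$2T$. As $N$ is complete, it is compact, and $F$ is finite.

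The operator $\exp(2Ti(\Delta_N+\rho^2)^{1/2})$ is a classical Fourier integral operator associated with $\mathcal G^{-2T}=\Id$ (see~\cite{DG}). So
$$B:=\exp\bigl(2Ti(\Delta_N+\rho^2)^{1/2}\bigr)-\Id
$$
is a classical pseudodifferential operator. By hypothesis it annihilates the $F$-invariant functions, which means
$$B=-\sum_{h\in F\setminus\{\Id\}}B\circ h^*.
$$
If $x\in N$ has trivial stabilizer, then the kernel of the right hand side is smooth near $(x,x)$. So all homogeneous components of the symbol of~$B$ vanish over a dense subset of~$N$, and hence everywhere.
\end{proof}

The integrality argument in the following proof is due to Colin de Verdi\`ere~\cite{CdV}.

\begin{lemma}
\label{lem:cover}
Let $N$ be a closed Riemannian $3$-manifold with $\mathcal G^{4\pi}=\Id$. Suppose that $\exp(4\pi i(\Delta_N+1)^{1/2})-\Id$ is smoothing. Then $N$ has constant curvature~$1$.
\end{lemma}

\begin{proof}
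Let $\omega_1\le\omega_2\le\dots$ be the eigenvalues of $(\Delta_N+1)^{1/2}$, and let $\nu_j$ be a point of $\frac12\Z$ closest to~$\omega_j$. By hypothesis, $\omega_j-\nu_j=O(j^{-\infty})$. Put $d_k:=\#\{j\mid\nu_j=k/2\}$. The $4\pi$-periodic distribution
$$\Theta(\tau):=\sum_kd_ke^{-ik\tau/2}
$$
then differs from the wave trace $\sum_je^{-i\tau\omega_j}$ by a smooth function.

The geodesic flow is a circle action without fixed points. So it has only finitely many periods $T$ in $[0,4\pi)$, including $T=0$. All of them lie in $\frac{4\pi}q\Z$ for some $q\in\N$. Each $\mathcal G^T$ has finite order, and hence its fixed point set is clean. We can therefore apply \cite{DG}, Theorem~4.5. It says that the wave trace is smooth away from the periods, and that near a period~$T$ it has the form $\int e^{-is(\tau-T)}\alpha_T(s)\,ds$ with a symbol $\alpha_T$ of order at most $\dim N-1=2$. Taking Fourier coefficients of~$\Theta$, we obtain
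$$d_k=\sum_Te^{ikT/2}\beta_T(k)+O(k^{-\infty})\qquad\text{for }k\to\infty,
$$
where the $\beta_T$ are again symbols of order at most two. The factors $e^{ikT/2}$ are $q$-periodic in~$k$. It follows that
$$d_{k+3q}-3d_{k+2q}+3d_{k+q}-d_k=O(k^{-1}).
$$
The left hand side is an integer, so it vanishes for large~$k$. Thus, on each residue class modulo~$q$, the number $d_k$ is eventually a polynomial in~$k$ of degree at most two.

The function $e^{-t}Z(t)=\sum_je^{-t\omega_j^2}$ differs from $\sum_kd_ke^{-tk^2/4}$ by a function which is smooth on $[0,\infty)$. Applying the Euler--Maclaurin formula on each residue class, we get
$$e^{-t}Z(t)\sim c_2t^{-3/2}+c_1t^{-1}+c_0t^{-1/2}+\sum_{r=0}^\infty e_rt^r
$$
with certain constants $c_i$ and~$e_r$. On a closed $3$-manifold, no integer powers of~$t$ occur in the heat trace expansion. Consequently
$$Z(t)\sim(4\pi t)^{-3/2}e^t(V+Lt)
$$
with $V=\operatorname{vol}(N)$ and some $L\in\R$. As in~(\ref{eq:D3}), this gives $D=-\frac12L^2$. By Lemma~\ref{lem:berger}, $L=0$ and the curvature of~$N$ is constant. It equals~$1$ because $a_1=a_0$.
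\end{proof}

\begin{theorem}
\label{thm:spherical}
Let $\Orb$ be a Riemannian $3$-orbifold all of whose eigenvalues have the form $k(k+2)$ with $k\in\N_0$. Then $\Orb$ has constant curvature~$1$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:periodic} applies with $\rho=1$ and $T=2\pi$, so all geodesics of~$\Orb$ are closed. By the main theorem of~\cite{ALR}, an odd-dimensional orbifold with this property is covered by a manifold. Now use Lemma~\ref{lem:periodic}(ii) and Lemma~\ref{lem:cover}.
\end{proof}

\begin{maintheorem}
\label{mainthm}
Let $n\in\{2,3\}$.
\begin{itemize}
\item[(i)] A singular $n$-orbifold of constant curvature is not isospectral to any Riemannian manifold.
\item[(ii)] A Riemannian orbifold which is isospectral to an $n$-dimensional manifold~$M$ of constant positive curvature is isometric to~$M$. In particular, it has no singular points.
\item[(iii)] A Riemannian orbifold which is isospectral to a $3$-orbifold of constant curvature $\kappa>0$ has constant curvature~$\kappa$.
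\end{itemize}
\end{maintheorem}

\begin{proof}
Statement~(i) follows from Theorem~\ref{thm:constant}. In (ii) and~(iii) we rescale so that the given curvature is~$1$. A $3$-orbifold of curvature~$1$ is a quotient of~$S^3$, so its eigenvalues have the form $k(k+2)$. Hence (iii) follows from Theorem~\ref{thm:spherical}.

For~(ii), let $\Orb$ be isospectral to~$M$. If $n=3$, then $\Orb$ has constant curvature~$1$ by~(iii), and it is a manifold by~(i). By Ikeda~\cite{Ik}, isospectral three-dimensional spherical space forms are isometric.

Let $n=2$. Then $\Orb$ is locally orientable by~\ref{notrems:heat}(iv), and $c(\Orb)=2\chi(M)\in\{2,4\}$. Suppose that $\Orb$ is singular. By~(\ref{eq:c}) we have $\chi(|\Orb|)\le1$. If $\chi(|\Orb|)=1$, then $\sum_i(k_i+1/k_i-2)=2$, which requires at least two cone points. In any case, the orbifold Euler characteristic $\chi(|\Orb|)-\sum_i(1-1/k_i)$ is nonpositive. So the universal cover of~$\Orb$ is a plane (see~\cite{Sco}, \S2). On the other hand, the eigenvalues of $(\Delta_g+\frac14)^{1/2}$ lie in $\frac12\Z$. This contradicts Lemma~\ref{lem:periodic}(ii) with $T=4\pi$. Thus $\Orb$ is a smooth surface. It has $D=0$, so its curvature is constant by Lemma~\ref{lem:berger}. Since it has the same area and Euler characteristic as~$M$, it is isometric to~$M$.
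\end{proof}

\begin{remark}\

(i) We have not proved the analogue of~\ref{mainthm}(iii) in dimension two. There, $a_2$ is the coefficient of an integer power of~$t$. It is therefore affected by the low eigenvalues of the cover, about which we have no information.

(ii) Let $M$ be a flat or hyperbolic manifold of dimension two or three. By Theorem~\ref{thm:prescribe}, there are singular orbifolds with the same heat coefficients as~$M$. By the Main Theorem, no singular orbifold of constant curvature is isospectral to~$M$. The following conjecture would exclude all others as well.
\end{remark}

\begin{conjecture}
A Riemannian orbifold which is isospectral to an orbifold of constant curvature and of dimension two or three has constant curvature.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{ALR} M.~Amann, C.~Lange, M.~Radeschi, \emph{Odd-dimensional orbifolds with all geodesics closed are covered by manifolds}, Math. Ann. 380 (2021), 1355--1386.

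\bibitem{BW} P.~B\'erard, D.~L.~Webb, \emph{One can't hear orientability of surfaces}, arXiv:2008.12498.

\bibitem{Be} M.~Berger, \emph{Le spectre des vari\'et\'es riemanniennes}, Rev. Roumaine Math. Pures Appl. 13 (1968), 915--931.

\bibitem{BO} T.~Branson, B.~{\O}rsted, \emph{Conformal indices of Riemannian manifolds}, Compositio Math. 60 (1986), 261--293.

\bibitem{CdV} Y.~Colin de Verdi\`ere, \emph{Sur le spectre des op\'erateurs elliptiques \`a bicaract\'eristiques toutes p\'eriodiques}, Comment. Math. Helv. 54 (1979), 508--522.

\bibitem{Do} H.~Donnelly, \emph{Spectrum and the fixed point sets of isometries.~I}, Math. Ann. 224 (1976), 161--170.

\bibitem{DGGW} E.~B.~Dryden, C.~S.~Gordon, S.~J.~Greenwald, D.~L.~Webb, \emph{Asymptotic expansion of the heat kernel for orbifolds}, Michigan Math. J. 56 (2008), 205--238; erratum, ibid. 66 (2017), 221--222.

\bibitem{DS} E.~B.~Dryden, A.~Strohmaier, \emph{Huber's theorem for hyperbolic orbisurfaces}, Canad. Math. Bull. 52 (2009), 66--71.

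\bibitem{DG} J.~J.~Duistermaat, V.~W.~Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. 29 (1975), 39--79.

\bibitem{GGK} K.~Gittins, C.~Gordon, M.~Khalile, I.~Membrillo Solis, M.~Sandoval, E.~Stanhope, \emph{Do the Hodge spectra distinguish orbifolds from manifolds? Part~1}, arXiv:2106.07882.

\bibitem{GR} C.~S.~Gordon, J.~P.~Rossetti, \emph{Boundary volume and length spectra of Riemannian manifolds: what the middle degree Hodge spectrum doesn't reveal}, Ann. Inst. Fourier 53 (2003), 2297--2314.

\bibitem{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators~IV}, Springer, 1985.

\bibitem{Ik} A.~Ikeda, \emph{On the spectrum of a Riemannian manifold of positive constant curvature}, Osaka J. Math. 17 (1980), 75--93.

\bibitem{LM} B.~Linowitz, J.~S.~Meyer, \emph{On the isospectral orbifold--manifold problem for nonpositively curved locally symmetric spaces}, Geom. Dedicata 188 (2017), 165--169.

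\bibitem{Mu} H.~P.~Mulholland, \emph{An asymptotic expansion for $\sum_0^\infty(2n+1)e^{-\sigma(n+1/2)^2}$}, Proc. Cambridge Philos. Soc. 24 (1928), 280--289.

\bibitem{RS} S.~Richardson, E.~Stanhope, \emph{You can hear the local orientability of an orbifold}, Differential Geom. Appl. 68 (2020), 101577.

\bibitem{Sc} D.~Schueth, \emph{On the corner contributions to the heat coefficients of geodesic polygons}, Ann. Inst. Fourier 69 (2019), 2827--2855.

\bibitem{Sco} P.~Scott, \emph{The geometries of $3$-manifolds}, Bull. London Math. Soc. 15 (1983), 401--487.

\bibitem{Sul} A.~Suleymanova, \emph{On the spectral geometry of manifolds with conic singularities}, arXiv:1710.05355.

\bibitem{Su} C.~J.~Sutton, \emph{Equivariant isospectrality and Sunada's method}, Arch. Math. 95 (2010), 75--85.

\bibitem{Ta} S.~Tanno, \emph{Eigenvalues of the Laplacian of Riemannian manifolds}, T\^ohoku Math. J. 25 (1973), 391--403.

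\bibitem{Uc} E.~U\c car, \emph{Spectral invariants for polygons and orbisurfaces}, arXiv:1711.03405.

\bibitem{Ze} S.~Zelditch, \emph{Maximally degenerate Laplacians}, Ann. Inst. Fourier 46 (1996), 547--587.

\end{thebibliography}

\end{document}
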